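\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Comment on Persistent Synchronization in a Pair of Coupled Chaotic
Pendula:\\ Sum Rules for the Conditional Lyapunov Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In a Comment on the Letter of Baker, Blackburn and Smith~\cite{baker},
Muruganandam, Parthasarathy and Lakshmanan~\cite{mpl} argued that two
unidirectionally coupled chaotic pendula can stay synchronized
indefinitely. They computed a conditional Lyapunov exponent (CLE) that is
negative for couplings $0.796\le c<1$ and falls to $-0.06825$ at
$c=0.932$, and they found similar ranges for Duffing oscillators.
Grassberger~\cite{grass} placed the threshold at $c=0.7948$ and noted
that noise can cause bursts beyond it. Further simulations appeared in
Ref.~\cite{later}. This evidence is numerical and concerns particular
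parameter values. However, the existence of such couplings can be proved.
We show that the CLE, as a function of $c$, obeys exact sum rules that
force it to be negative on a range of couplings, whatever the damping,
the drive and the stationary motion of the master.

Our aim is also to say where these couplings lie and how negative their
CLE must be. A negative CLE is the standard condition for
synchronization~\cite{pecora} and is known to give a basin of positive
measure~\cite{ashwin}, so the difficulty lies in its sign. The closest
rigorous results we know of are the stability criteria of Infante and of
Kozin and Wu for randomly modulated oscillators~\cite{infante}. These use
only the one-time distribution of the modulation, and we compare with
them below. Our main tool is a Thouless formula~\cite{thouless} in which
the coupling plays the role of the energy.

The pendula obey
\begin{align}
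\ddot\theta_m+\gamma\dot\theta_m+\sin\theta_m&=f(t),\nonumber\\
\ddot\theta_s+\gamma\dot\theta_s+\sin\theta_s&=f(t)
+c(\sin\theta_s-\sin\theta_m).
\label{model}
\end{align}
References~\cite{baker,mpl} take $\gamma=0.2$ and $f=1.2\cos(t/2)$; here
$\gamma>0$ and $f$ are arbitrary. With $\epsilon=1-c$ and
$w=\cos\theta_m$, the linearized equation for $\delta=\theta_s-\theta_m$
is
\begin{equation}
\ddot\delta+\gamma\dot\delta+\epsilon w(t)\delta=0 .
\label{lin}
\end{equation}
We assume only that $w$ is a stationary ergodic signal with $|w|\le1$
that is not identically zero, and we denote averages by
$\langle\cdot\rangle$. For a nonconstant periodic torque this covers
every ergodic invariant measure of the master, chaotic or not, with the
drive phase counted as a state variable. No hyperbolicity or mixing is
needed. If $\Phi(t,\tau)$ is the propagator of $(\delta,\dot\delta)$, the
CLE is $\lambda=\lim t^{-1}\log\|\Phi(t,0)\|$. Since
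$\det\Phi(t,0)=e^{-\gamma t}$, always $\lambda\ge-\gamma/2$.

Let $u$ be the low-pass filtered signal, that is, the bounded solution of
$\dot u=\gamma(w-u)$, and put
\begin{equation}
A=\langle u\rangle=\langle w\rangle,\qquad B=\langle u^2\rangle,\qquad
p=A^2/B .
\end{equation}
Then $0<B\le\langle w^2\rangle$ and $0\le p\le1$. These numbers belong to
the master alone and do not depend on $c$. Our results are as follows.

({\em i}) Parametrize the couplings with $|1-c|>\gamma^2/4$ by
$c=1-\gamma^2/(4\cos\psi)$. Then
\begin{equation}
\int_0^\pi\!\lambda\,d\psi=0,\qquad
\frac2\pi\int_0^\pi\!\lambda\cos^2\!\psi\,d\psi=-\frac{\gamma B}{8}.
\label{sum}
\end{equation}
Thus the areas of positive and negative CLE balance exactly, and every
master has a coupling in this range with $\lambda\le-\gamma B/8<0$.

({\em ii}) If $A\ne0$ and $c=1-\gamma^2A/(4B\xi)$, then
\begin{equation}
\frac8\pi\int_0^1\lambda\,\sqrt{\xi(1-\xi)}\,d\xi\le-\frac{\gamma p}{2}.
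\label{semi}
\end{equation}
Thus some coupling has $\lambda\le-\gamma p/2$, which is the fraction $p$
of the lowest possible CLE. The couplings with $\lambda<0$ carry at least
the fraction $p$ of the weight in Eq.~(\ref{semi}). The value
$-\gamma p/2$ is optimal over the admitted signals throughout
$0<p\le1$.

({\em iii}) If $A\neq0$, then $\lambda<0$ on the whole interval
$0<(1-c)\,{\rm sgn}A<\ell$, where
\begin{equation}
\ell=\begin{cases}
\gamma^2|A|/B, & p\le1/2,\\[2pt]
\gamma^2\big/\big(2\sqrt{B-A^2}\big), & p\ge1/2 .
\end{cases}
\label{ell}
\end{equation}
This length is optimal in the limit $p\to0$.

({\em iv}) Let $r_1,r_2,\dots$ be the bounded solutions of the filter
cascade
\begin{equation}
\dot r_1+\gamma r_1=-w,\quad
\dot r_j+\gamma r_j=-\sum_{i=1}^{j-1}r_ir_{j-i}\ \ (j\ge2),
\label{cascade}
\end{equation}
and put $M_j=-j\langle r_j\rangle$. For any $c$, one has $\lambda<0$ if
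and only if $\sum_jP_jM_j<0$ for some real polynomial
$P(x)=\sum_{j\ge1}P_jx^j$ satisfying $P(x)\ge\log|1-\epsilon x|$ on
$|x|\le4/\gamma^2$. So every coupling with a negative CLE is certified by
finitely many averages over the master.

({\em v}) The couplings with $\lambda<0$ form an open set, and at each of
them synchronization in Eq.~(\ref{model}) is persistent. Precisely, if
$\lambda<-b<0$, then for almost every motion of the master, every slave
that starts close enough to it has error $O(e^{-bt})$.

We first prove that there is a positive measure $n$ on
$0<|x|\le4/\gamma^2$ such that
\begin{equation}
\lambda=\int\log|1-\epsilon x|\,dn(x),\qquad \int x^j\,dn=M_j ,
\label{thou}
\end{equation}
for all $\epsilon$ and all $j\ge1$. As in Ref.~\cite{thouless}, we let
$\epsilon$ be complex. By the subadditive ergodic theorem, $\lambda$ is
the decreasing limit of the continuous subharmonic functions
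$2^{-j}\langle\log\|\Phi(2^j,0)\|\rangle$. It is therefore subharmonic,
and in particular upper semicontinuous. Differentiating
$|\epsilon||\delta|^2+|\dot\delta|^2$ gives $\lambda\le|\epsilon|^{1/2}$.
The two Oseledets exponents add up to $-\gamma$. Hence, for each
$\epsilon$ and almost surely, any solution of Eq.~(\ref{lin}) whose
growth rate is at least $-\gamma/2$ has growth rate exactly $\lambda$.

Suppose $|\epsilon|<\gamma^2/4$. By Eq.~(\ref{cascade}), $|r_j|\le b_j$,
where $b_1=1/\gamma$ and $\gamma b_j=\sum_{i=1}^{j-1}b_ib_{j-i}$. These
numbers satisfy
\[
\sum_jb_j|\epsilon|^j=\tfrac12\big(\gamma-\sqrt{\gamma^2-4|\epsilon|}\big)
<\gamma/2 .
\]
Thus $r=\sum_j\epsilon^jr_j$ converges, has $|r|<\gamma/2$, and solves
$\dot r+\gamma r+r^2=-\epsilon w$. The function $\exp\int r\,dt$ then
solves Eq.~(\ref{lin}) with growth rate above $-\gamma/2$, so
\begin{equation}
\lambda={\rm Re}\,\langle r\rangle=-{\rm Re}\sum_{j\ge1}M_j\epsilon^j/j .
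\label{taylor}
\end{equation}
In particular $\lambda$ is harmonic in this disc. Since $r_1=-u/\gamma$
and $\gamma\langle r_2\rangle=-\langle r_1^2\rangle$, we have
\begin{equation}
M_1=A/\gamma,\qquad M_2=2B/\gamma^3 .
\label{moments}
\end{equation}

Suppose next that $\epsilon$ is not real, and take the solution with
$\delta(0)=1$, $\dot\delta(0)=0$. Equation~(\ref{lin}) gives
\[
\frac{d}{dt}\big(e^{\gamma t}\bar\delta\dot\delta\big)
=e^{\gamma t}\big(|\dot\delta|^2-\epsilon w|\delta|^2\big).
\]
Dividing by $\epsilon$ and taking the imaginary part removes $w$,
whatever its sign. With $\kappa=|{\rm Im}\,\epsilon|/|\epsilon|$ we obtain
\begin{equation}
e^{\gamma t}|\delta(t)\dot\delta(t)|\ge
\kappa\int_0^te^{\gamma\tau}|\dot\delta(\tau)|^2d\tau .
\label{weyl}
\end{equation}
This has three consequences. First, $\delta$ never vanishes, since
$\delta(t)=0$ would force $\dot\delta\equiv0$ on $[0,t]$. Second, the
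integral is eventually positive because $w\not\equiv0$. So this solution
has growth rate at least $-\gamma/2$, and hence equal to $\lambda$.

Third, $\dot\delta/\delta$ is bounded. To see this, choose $h>0$,
depending only on $\gamma$ and a bound for $|\epsilon|$, so that
$\|\Phi(t',t)-I\|\le1/4$ in the maximum norm whenever $|t'-t|\le h$. If
$|\dot\delta(t)|\ge|\delta(t)|$, then $t>h$ and
$|\dot\delta|\ge\frac34|\dot\delta(t)|$ on $[t-h,t]$.
Equation~(\ref{weyl}) now gives
$|\delta(t)|\ge\frac12\kappa he^{-\gamma h}|\dot\delta(t)|$. The resulting
bound on $\dot\delta/\delta$ is independent of $t$ and of the signal, and
is locally uniform in $\epsilon$. Therefore $\lambda$ is the locally
bounded limit of the harmonic functions
$t^{-1}\langle\log|\delta(t)|\rangle$, and is harmonic off the real axis.

We now use Hadamard's theorem for subharmonic functions~\cite{hayman}. If
such a function on the plane is harmonic near $0$ and is
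$O(|\epsilon|^{1/2})$ at infinity, then its Riesz measure $N$ satisfies
$N(|\zeta|\le R)=O(R^{1/2})$, and the function equals its value at $0$
plus $\int\log|1-\epsilon/\zeta|\,dN(\zeta)$. Here $\lambda$ vanishes at
$\epsilon=0$, and $N$ is carried by the real $\zeta$ with
$|\zeta|\ge\gamma^2/4$. Putting $x=1/\zeta$ and comparing with
Eq.~(\ref{taylor}) proves Eq.~(\ref{thou}). It also gives
$\int|x|^{3/4}dn<\infty$. Since
$\log|1-\epsilon x|\le\frac43|\epsilon x|^{3/4}$, the order of integration
may be exchanged in the two arguments that follow.

To prove ({\em i}), put $y=\gamma^2x/4\in[-1,1]$, so that
\[
\log|1-\epsilon x|=\log|\cos\psi-y|-\log|\cos\psi| .
\]
The classical expansion
\[
\log|\cos\psi-\cos\phi|=-\log2-2\sum_{j\ge1}\frac{\cos j\psi\cos j\phi}{j}
\]
shows that the average of $\log|1-\epsilon x|$ is $0$ with the weight
$d\psi/\pi$, and is $-y^2$ with the weight $(2/\pi)\cos^2\psi\,d\psi$.
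Integration over $n$ gives $0$ and $-\gamma^4M_2/16=-\gamma B/8$,
respectively.

To prove Eq.~(\ref{semi}), let
\[
U(y)=\frac8\pi\int_0^1\log|\xi-y|\,\sqrt{\xi(1-\xi)}\,d\xi
\]
be the potential of the semicircle law. Its derivative is $8y-4$ on
$[0,1]$ and $8y-4-8\,{\rm sgn}(y)\sqrt{y(y-1)}$ outside. Hence
$U(y)-U(0)\le4y^2-4y$ for all real $y$. With $g=\gamma^2A/(4B)$ we have
$\epsilon=g/\xi$, so the left side of Eq.~(\ref{semi}) equals
\[
\int[U(gx)-U(0)]\,dn\le4g^2M_2-4gM_1=-\frac{\gamma A^2}{2B}.
\]
The statement about the weight of the set $\lambda<0$ follows from
$\lambda\ge-\gamma/2$.

The optimality in ({\em ii}) is immediate for $p=1$. For the other values
fix $0<q<1$, and let $w$ alternate between $1$, for independent times
uniformly distributed on $[0,T]$, and $0$, for the fixed time
$T_0=(1-q)T/(2q)$. The stationary version of this signal is ergodic and
has $A=q$ and $B=q-O(1/T)$, so $p\to q$ as $T\to\infty$. We claim that
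\begin{equation}
\lambda\ge-\gamma q/2-O(1/T)\quad\mbox{uniformly in }c .
\label{lower}
\end{equation}
The function $Y=e^{\gamma t/2}\delta$ obeys $\ddot Y=-k^2Y$ when $w=1$,
where $k^2=\epsilon-\gamma^2/4$. It obeys $\ddot Y=\gamma^2Y/4$ when
$w=0$.

If $k^2\le T^{-2}$, start a cycle with $Y>0$ and $\dot Y\ge0$. Comparison
with $\cos(t/T)$ shows that the first stage reduces $Y$ by at most a
factor $2$ and leaves $\dot Y/Y\ge-2/T$. For large $T$ this exceeds
$-\gamma/4$. The second stage then multiplies $Y$ by at least
$\frac14e^{\gamma T_0/2}$ and restores $\dot Y\ge0$.

If $k^2>T^{-2}$, use the coordinates $(Y,\dot Y/k)$. The first stage is a
rotation through a random angle whose density modulo $\pi$ is at most
$1/\pi+1/(kT)<2$. The second stage is a fixed matrix $H$ with
$\|H\|\ge e^{\gamma T_0/2}$. It stretches a vector by at least
$\|H\||\cos\phi|$, where $\phi$ is the angle between that vector and the
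most expanded direction. Given the past, the expected gain in the
logarithm of the length is thus at least $\gamma T_0/2-2\pi\log2$.

In both cases the mean gain per cycle is at least $\gamma T_0/2-O(1)$,
and the mean duration of a cycle is $T_0/(1-q)$. This proves
Eq.~(\ref{lower}).

The case $p\le1/2$ of ({\em iii}) follows from Eq.~(\ref{thou}) and the
inequality $\log|1-y|\le-y+y^2/2$. A Lyapunov function gives both cases
at once, and along each individual trajectory. Choose the unit of time so
that $\gamma=1$, fix $\mu\ge0$, and put
\[
a=\epsilon u,\qquad r=\dot\delta/\delta,\qquad z=r+a-\mu
\]
for a nonzero real solution of Eq.~(\ref{lin}). Since
$\dot a+a=\epsilon w$, we have $\dot z=-(z+\mu)-r^2$. Let $G$ be the odd
function whose value for $z>0$ is the positive root of
\begin{equation}
E\equiv(z+\mu)G^2+(z^2+\mu)G-z=0 .
\end{equation}
Then $|G|<1$ and $G=1/z+O(z^{-3})$ at infinity. For $z<0$, substitution
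gives $E=2\mu G^2$, so $E\ge0$ everywhere. Define
\[
W=|\delta|\exp\int_0^zG(z')\,dz' .
\]
This is bounded above and below by constant multiples of
$|\delta|+|\dot\delta|$. It is continuous at the isolated zeros of
$\delta$, because $\int_0^zG-\log|z|$ has the same limit at
$z=\pm\infty$. Using $a-\mu=z-r$ and then maximizing over $r$, we find
for almost all $t$
\begin{align*}
\frac{\dot W}{W}&-\big[(a-\mu-\tfrac12)^2-\tfrac14\big]\\
&=z-G(z+\mu)-Gr^2-(z-r)^2\\
&\le z-G(z+\mu)-\frac{Gz^2}{1+G}=-\frac{E}{1+G}\le0 .
\end{align*}
Averaging over time and restoring $\gamma$ gives
\begin{equation}
\frac{\lambda}{\gamma}\le
\Big\langle\Big(\frac{\epsilon u}{\gamma^2}-\mu-\frac12\Big)^{2}\Big\rangle
-\frac14 .
\label{point}
\end{equation}
For $\epsilon A\le\gamma^2/2$ take $\mu=0$, which gives
$\lambda\le-\epsilon A/\gamma+\epsilon^2B/\gamma^3$. Otherwise take
$\mu=\epsilon A/\gamma^2-1/2$, which gives
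$\lambda\le\epsilon^2(B-A^2)/\gamma^3-\gamma/4$. Together these bounds
are negative on the interval stated in ({\em iii}).

For the optimality of $\ell$, again with $\gamma=1$, let $w$ consist of
pulses of unit height, width $d$ and period $L$. Let $d\to0$ with
$J=\epsilon d$ fixed. The monodromy matrix has determinant $e^{-L}$, and
its trace tends to $1+e^{-L}-J(1-e^{-L})$. Hence $\lambda>0$ for small
$d$ if $J>2\coth(L/2)$. On the other hand, $A=d/L$ and
$B\sim d^2\coth(L/2)/(2L)$. So $p\to(2/L)\tanh(L/2)$ and, for large $L$,
$\ell d\to2\tanh(L/2)$. As $L\to\infty$, $p$ tends to $0$ and the ratio
of the two thresholds tends to $1$.

In ({\em iv}), Eq.~(\ref{thou}) shows that every admissible polynomial
gives $\lambda\le\sum_jP_jM_j$. For the converse write
$\log|1-\epsilon x|=-\epsilon x+x^2F(x)$. Each function $\max(F,-j)$ is
continuous on $|x|\le4/\gamma^2$, so it can be approximated uniformly
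from above by polynomials. The measure $x^2dn$ is finite. By monotone
convergence as $j\to\infty$, the infimum of $\sum_jP_jM_j$ is exactly
$\lambda$.

Openness in ({\em v}) follows from upper semicontinuity. The rest is a
standard argument, which we give with an extra torque of modulus at most
$\nu$ acting on the slave. The exact error obeys Eq.~(\ref{lin}) with
this forcing and with $w$ replaced by
$\tilde w=\int_0^1\cos(\theta_m+\sigma\delta)\,d\sigma$. Note that
$|\tilde w-w|\le|\delta|/2$. Choose $L$ and $\chi>0$ so that the bounded
stationary process
\[
\Lambda(t)=L^{-1}\log\|\Phi(t+L,t)\|+\chi
\]
has $\langle\Lambda\rangle<-b$. Since $\|\Phi(t+L,t)\|\ge e^{-\gamma L/2}$,
there is a $\delta_0>0$ such that, while $|\delta|\le\delta_0$, the
modified propagator over $[t,t+L]$ has norm at most $e^{L\Lambda(t)}$.
Cutting $[\tau,t]$ into such blocks and averaging over the positions of
the cuts bounds the modified propagator by $C\exp\int_\tau^t\Lambda$.
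While $|\delta|\le\delta_0$, the error
$\eta=(\delta^2+\dot\delta^2)^{1/2}$ therefore satisfies
\begin{equation}
\eta(t)\le C\eta(0)\,e^{\int_0^t\Lambda}+C\nu K(t),
\label{noise}
\end{equation}
where $K(t)=\int_{-\infty}^t\exp(\int_\tau^t\Lambda)\,d\tau$. By the
ergodic theorem, both $K$ and $\sup_{t\ge0}\exp(bt+\int_0^t\Lambda)$ are
finite almost surely. For $\nu=0$ and small $\eta(0)$, the bound never
reaches $\delta_0$, which proves ({\em v}). For $\nu>0$, a slave that
starts synchronized has error at most $C\nu K(t)$ until the stationary
process $K$ first reaches $\delta_0/(C\nu)$.

We can now compare with Ref.~\cite{infante}. Writing
$\sigma_w^2=\langle w^2\rangle-A^2$, Infante's quadratic Lyapunov
function gives
\[
\lambda\le-\gamma/2+{\rm Re}\,(\gamma^2/4-\epsilon A+i\epsilon\sigma_w)^{1/2}.
\]
This says nothing when $A=0$, whereas ({\em i}) still applies. Its
minimum over $c$ is $-\frac\gamma2[1-(1-A^2/\langle w^2\rangle)^{1/2}]$,
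which ({\em ii}) strictly improves for every nonconstant signal with
$A\ne0$. Its interval of stability has length $\gamma^2|A|/\sigma_w^2$.
For slow signals this can exceed $\ell$. But $\ell$ is the larger
whenever $B<\sigma_w^2$, and it exceeds any fixed multiple of $\gamma^2$
when a signal with $A\neq0$ is speeded up enough. No criterion based on
the one-time distribution can detect that gain. On the spectral side,
Eq.~(\ref{lin}) is equivalent to the Camassa--Holm spectral problem with
a weight of either sign. Trace formulas for decaying perturbations of
that problem were given by Eckhardt and Kostenko~\cite{ek}, and the use
of trace formulas as spectral bounds goes back to Deift and
Killip~\cite{trace}.

For the coupled Duffing oscillators, a classical trace formula already
supplies the counterpart of Eq.~(\ref{semi}). Take damping $\alpha$,
restoring force $\beta x^3$ and coupling force $c(x_m-x_s)$; the opposite
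sign convention only reflects $c$. Let $x_m$ be bounded, stationary and
ergodic, and put $c_0=\alpha^2/4-3\beta\langle x_m^2\rangle$. Then
$Y=e^{\alpha t/2}\delta$ obeys $-\ddot Y+VY=k^2Y$, with $k^2=c-c_0$ and
$V=3\beta(\langle x_m^2\rangle-x_m^2)$. Let $1/a_T(k)$ be the
transmission coefficient of $V$ restricted to $[0,T]$. The
Faddeev--Zakharov formula~\cite{trace} gives
\[
\int_0^\infty k^2\log|a_T(k)|\,dk\le\frac{\pi}{16}\int_0^TV^2dt .
\]
Here $|a_T|\ge1$, and the transfer matrix in the coordinates
$(Y,\dot Y/k)$ has norm between $|a_T|$ and $2|a_T|$. Hence
$T^{-1}\langle\log|a_T|\rangle\to\lambda+\alpha/2$, and Fatou's lemma
yields
\begin{equation}
\int_{c_0}^\infty\!\Big(\lambda+\frac\alpha2\Big)\sqrt{c-c_0}\,dc
\le\frac{9\pi\beta^2}{8}\,{\rm Var}(x_m^2).
\end{equation}
The couplings $c>c_0$ with $\lambda\ge0$ therefore have finite total
length. The proof of ({\em v}) carries over to all the other couplings
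above $c_0$.

These results have limits. The synchronization proved here is local, and
Eq.~(\ref{noise}) allows the rare noise-induced bursts of
Ref.~\cite{grass}, because $K$ may be unbounded. The examples showing
optimality use switched signals, not the sinusoidal torque. We have not
evaluated $A$ or $B$ for the attractor of Refs.~\cite{baker,mpl}, so we
do not verify the particular values $0.796$ and $0.932$. By
Eq.~(\ref{taylor}), the slope of the CLE at $c=1$ is $A/\gamma$, so the
negative values reported just below $c=1$ correspond to $A\ge0$.

In summary, persistent synchronization of the coupled pendula does not
depend on a fortunate choice of damping or drive. For every ergodic
motion of the master, the sum rules (\ref{sum}) force an open set of
couplings at which it occurs. When $\langle\cos\theta_m\rangle\ne0$, this
set contains an explicit interval ending at $c=1$, and the CLE reaches at
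least as low as the optimal bound
$-\gamma\langle u\rangle^2/(2\langle u^2\rangle)$.

\end{document}
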